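# Uniqueness and minimality of elastic rings with prescribed area

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the curve of least bending energy among all simple closed planar curves of given length and area, together with their limits. The minimiser is unique for every isoperimetric ratio. As the ratio decreases, it changes from an analytic Jordan curve to two drops touching at a point, and then to two drops joined by a segment. Thus the three types of shape computed by Flaherty, Keller and Rubinow in 1972 are the global minimisers.

## 1. Introduction

The elastic ring under uniform pressure is a classical model of buckling which goes back to Lévy [9]. It is also the planar version of Canham's model of red blood cells [4]. In variational terms, one minimises the bending energy
$$\mathsf B[\gamma]=\int_\gamma k^2\,ds$$
among closed planar curves with prescribed length $\mathsf L$ and enclosed area $\mathsf A$, which are not allowed to cross themselves. Here $k$ is the signed curvature. After scaling, the only parameter is the isoperimetric ratio
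$$\nu=4\pi\mathsf A/\mathsf L^2\in(0,1].$$
Away from self-contact, a critical point is critical for $\mathsf E^{\lambda,p}:=\mathsf B+\lambda\mathsf L+p\mathsf A$ for some multipliers $\lambda,p$, and so it solves
$$2k''+k^3-\lambda k-p=0.\tag{1.1}$$
This equation is integrable, but its solutions do not by themselves identify the global minimisers. For small $\nu$ the ring presses against itself, and the contact set is unknown.

Let $\mathcal S$ be the set of regular closed $W^{2,2}$ curves which are $C^1$ limits of positively oriented Jordan curves. A *drop* is an arc which returns to its initial point with total curvature $\pi$. That point is called its *cusp*. Our main result solves the problem for all values of $\nu$.

**Theorem 1.1.** *There are constants $0<\nu_2<\nu_1<1$ with the following property. For any prescribed length and area with ratio $\nu\in(0,1]$, the energy $\mathsf B$ has exactly one minimiser in $\mathcal S$, up to isometry and reparametrisation. It has two perpendicular axes of symmetry. In addition:*

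- *(a) If $\nu_1<\nu<1$, it is an analytic Jordan curve with exactly four vertices.*
- *(b) If $\nu_2\le\nu\le\nu_1$, it consists of two congruent drops which meet only at their cusps.*
- *(c) If $\nu<\nu_2$, it consists of two congruent drops joined by a doubly covered segment. The shape of these drops, and hence $\mathsf B^2\mathsf A$, does not depend on $\nu$.*

*In cases (b) and (c), the minimum equals the infimum over Jordan curves with the same length and area, and this infimum is not attained.*

The minimisers are described explicitly in Sections 3 and 4. Numerically $\nu_1\approx0.27$ and $\nu_2\approx0.21$, but no numerical computation enters the proofs.

Buckled rings were studied by Tadjbakhsh–Odeh [15]. Flaherty–Keller–Rubinow [6] computed symmetric equilibria with point and line contact, without addressing global minimality. For immersed curves, where crossings are allowed, Watanabe [16] and Watanabe–Takagi [17] proved uniqueness of minimisers in certain parameter ranges. Murai–Matsumoto–Yotsutani [12, 13] investigated the global structure of the critical points. Case (a) overlaps with these works, although our proof is independent of them.

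The convex problem was studied by Bianchini–Henrot–Takahashi [2]. Without the length constraint, Bucur–Henrot [3] and Ferone–Kawohl–Nitsch [5] proved that the circle minimises $\mathsf B^2\mathsf A$ among Jordan curves. The least energy as a function of length at fixed area also appears in the recent study of the area-constrained elastic flow by Hauser–Scharrer–West [7]. To our knowledge, the minimisers in the contact range $\nu<\nu_1$ were not previously determined.

The contact range rests on our second result, which concerns the penalised energy. Roughly, a curve is *pinched* if it touches itself across the enclosed region; see Definition 2.3.

**Theorem 1.2.** *There are $\Lambda_1>0$ and a continuous family of drops $D_\Lambda$, $0\le\Lambda\le\Lambda_1$, with the following property. Let $p>0$ and $\lambda=\Lambda p^{2/3}$. The minimisers of $\mathsf E^{\lambda,p}$ among pinched curves are exactly the curves formed by two copies of $p^{-1/3}D_\Lambda$, joined at their cusps if $\Lambda>0$, and joined by a doubly covered segment of arbitrary length (possibly zero) if $\Lambda=0$.*

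The decomposition into drops, and the drop with $\lambda=0$, come from [3].

Following Watanabe [16], we also obtain an application to Kac's problem. Non-convex examples of this kind were reported in [12].

**Corollary 1.3.** *Each domain bounded by a curve in Theorem 1.1 (a) is determined by its Dirichlet spectrum among smooth bounded connected planar domains. These domains are non-convex for $\nu$ close to $\nu_1$.*

We now explain the proof. We adapt the scheme which Miura–Wheeler [10] used for clamped elasticae. They pass to free boundary problems whose natural boundary conditions make every critical point computable. They then remove the unwanted candidates by the cut-and-paste method of Miura–Yoshizawa [11], and use a penalised problem to solve a constrained one.

In our setting the support lines pass through a centre determined by the solution. The curve meets such a line at a right angle exactly at its vertices. At a cusp a different condition emerges, namely $k=-\sqrt\lambda$. In either case, closing the curve amounts to one scalar equation. Candidates with too many vertices are removed by cutting at vertices and sliding the pieces rigidly (Lemma 2.2).

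Self-contact causes an additional difficulty, since a curve may also touch itself from the outside. We avoid this by minimising in the larger class of boundaries of immersed discs, where outer contact is no obstacle. Both theorems are proved in that class.

## 2. Preliminaries

We identify $\mathbf R^2$ with $\mathbf C$ and use arc length. Put $T=\gamma'$, $N=iT$, $r=|\gamma|$, $\rho=r^2$ and $h=-\gamma\cdot N$. Then
$$\mathsf A=\tfrac12\int h\,ds,\qquad h'=k\,\gamma\cdot T,\qquad(\gamma\cdot T)'=1-kh.$$
Weak $W^{2,2}$ solutions of (1.1) are analytic by the usual bootstrap argument. They satisfy
$$k'^2=P(k):=-\tfrac14k^4+\tfrac12\lambda k^2+pk+C$$
for some constant $C$.

Let $p\ne0$. By (1.1), the vector $(k^2-\lambda)T+2k'N-ip\gamma$ is constant. We choose the origin so that it vanishes. This gives the classical identities (see [1])
$$ph=k^2-\lambda,\qquad p\,\gamma\cdot T=2k',\qquad k=k_0+\tfrac p4\rho,\quad pk_0=-C-\tfrac14\lambda^2.\tag{2.1}$$
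In particular, the curve is perpendicular to the ray from the origin precisely at its vertices, and it is symmetric about each such ray. For a closed curve, integration gives
$$\mathsf B=\lambda\mathsf L+2p\mathsf A.\tag{2.2}$$

Suppose that $k$ is non-constant and periodic, with minimum $\alpha$ and maximum $\beta$. The vertices are alternately *outer*, where $r$ takes its maximum $a$, and *inner*. Assume that $h=+a$ at the outer vertices, and let $b$ be the value of $h$ at the inner ones. Since $|b|<a$, we can rescale so that $a=1+\delta$ and $b=1-\delta$, with $\delta>0$.

By (2.1), $h$ is a quadratic polynomial in $\rho$ with leading coefficient $p/16$, and $k=2\,dh/d\rho$. Hence, for some $e\in\mathbf R$ and with $x\in[-1,1]$,
$$\begin{gathered}\rho=1+\delta^2+2\delta x,\qquad h=1+\delta x-e\delta(1-x^2),\qquad k=1+2ex,\\ p=4e/\delta,\qquad\lambda=1+4e^2-4e/\delta,\\ x'^2=(1-x^2)G,\qquad G:=(1+ex)^2+2e/\delta-e^2.\end{gathered}\tag{2.3}$$
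The last line follows from $\delta^2x'^2=\rho-h^2$. Conversely, any $(\delta,e)$ with $G>0$ on $[-1,1]$ defines a solution. Its total curvature between consecutive vertices is
$$\Theta=\Theta(\delta,e)=\int_{-1}^1\frac{(1+2ex)\,dx}{\sqrt{(1-x^2)G}}.$$

**Lemma 2.1.** *For fixed $\delta$, the set of $e$ with $G>0$ on $[-1,1]$ is an interval containing $0$. On this interval $\partial_e\Theta<0$, and $\Theta(\delta,0)=\pi$.*

*Proof.* The first claim holds because $G$ is concave in $e$. The polar angle $\varphi$ of $\gamma$ satisfies $\varphi'=h/r^2$. Between consecutive vertices it therefore changes by
$$\int_{|b|}^a\frac{h\,dr}{r\sqrt{r^2-h^2}}.\tag{2.4}$$
The angle from $\gamma$ to $T$ has sine $h/r$. Thus (2.4) equals $\Theta$, $\Theta-\pi/2$ or $\Theta-\pi$, according as $\delta<1$, $\delta=1$ or $\delta>1$. Differentiating (2.4), we obtain
$$\partial_e\Theta=-\frac1\delta\int_{-1}^1\frac{dx}{\sqrt{1-x^2}\,G^{3/2}}<0.$$
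The value at $e=0$ is immediate. ∎

Now suppose that $e>0$, $\lambda\ge0$ and $\alpha\le-\sqrt\lambda$. The points where $k=-\sqrt\lambda$ lie on a circle $r=d$, and the tangent there is radial. They divide the curve into *lobes*, where $r\ge d$, and *bends*, where $r\le d$. The bends reduce to points if $\alpha=-\sqrt\lambda$, in which case $d=0$. Put
$$\Theta_+=\int_{-\sqrt\lambda}^\beta\frac{k\,dk}{\sqrt P},\qquad\Theta_-=\int_\alpha^{-\sqrt\lambda}\frac{|k|\,dk}{\sqrt P},\qquad\text{so that}\quad\Theta=\Theta_+-\Theta_-.$$
We record how the polar angle behaves.

- **(L)** Along half a lobe, starting at its vertex, $\varphi$ first increases by less than $\pi/2$ and is then non-increasing. Its total change is $\Theta_+-\pi/2$.
- **(B)** Along half a non-trivial bend, $\varphi$ increases strictly, by $\pi/2-\Theta_-$. In particular $\Theta_-<\pi/2$.

The signs follow from $ph=k^2-\lambda$, and the totals follow as in Lemma 2.1. For the bound in (L), convexity of $h$ in $\rho$ gives $h<\rho/a$ on the part where $0<h<a$. The increase is therefore less than $\int_0^a(a^2-r^2)^{-1/2}dr=\pi/2$.

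The next lemma is our cut-and-paste argument.

**Lemma 2.2.** *Consider a solution with periodic curvature, $p>0$ and $0<\Theta<\pi/2$. Let $s_{-2}<\dots<s_2$ be five consecutive vertices. Then there is $f\in W^{2,2}$, supported in $[s_{-2},s_2]$, such that $\int f=\int kf=0$ and the second variation of $\mathsf E^{\lambda,p}$ in the direction $fN$ is negative.*

*Proof.* The second variation has the form $I(f)=\int(2f''^2+c_1f'^2+c_0f^2)\,ds$ with smooth coefficients. For an infinitesimal rigid motion $V=v+i\omega\gamma$, the function $f=V\cdot N$ solves the associated Jacobi equation. With $\tau=V\cdot T$ we have $f'=\omega-k\tau$ and $\tau'=kf$. At a vertex this gives
$$f''=-k^2f,\qquad f'''=-k''\tau-k^2f'.$$
Moreover, at a vertex $i\gamma=hT$ and $2k''=p(1-kh)\ne0$.

Start with $(v,\omega)=(0,0)$ before $s_{-2}$, and let it jump at $s_j$ by
$$[v]=l_jT_j,\qquad[\omega]=\frac{l_jk_j}{1-k_jh_j},\qquad(l_{-2},\dots,l_2)=(-1,\,2\cos\Theta,\,0,\,-2\cos\Theta,\,1).$$
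Since $T_j=e^{ij\Theta}T_0$, the successive non-zero values of $v$ are $-T_{-2}$, $T_0$ and $-T_2$, after which $v=0$. The jumps of $\omega$ cancel in pairs. Thus $f$ is supported in $[s_{-2},s_2]$. It is odd about $s_0$ by reflection symmetry, so $\int f=\int kf=0$.

At $s_j$ we have $[\tau]=l_j/(1-k_jh_j)$. Hence $f$, $f'$ and $f''$ are continuous, while $[f''']=-pl_j/2$. Finally, $f(s_{\pm2})=0$ and $f(s_{\pm1})=\mp\sin\Theta$. Integrating by parts on each piece gives
$$I(f)=-p\sum_jl_jf(s_j)=-2p\sin2\Theta<0.\qquad∎$$

We now introduce the enlarged class of competitors.

**Definition 2.3.** An *immersed boundary* is a regular closed $C^1$ curve $F\circ\Gamma$, where $F$ is an orientation-preserving local homeomorphism from an open disc to $\mathbf C$, and $\Gamma$ is a positively oriented Jordan curve in that disc. The closed disc $\Omega$ bounded by $\Gamma$ carries the flat metric induced by $F$.

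Let $\mathcal C\supset\mathcal S$ be the set of regular closed $W^{2,2}$ curves which are $C^1$ limits of immersed boundaries $\gamma_j=F_j\circ\Gamma_j$. A *neck* of such a sequence is a pair of distinct parameters $s,t$ such that $\Gamma_j(s)$ and $\Gamma_j(t)$ are joined in $\Omega_j$ by paths whose lengths tend to zero. The two arcs of the limit curve between $s$ and $t$ are called *loops*. A curve in $\mathcal C$ is *pinched* if some approximating sequence has a neck.

Every curve in $\mathcal C$ has total curvature $2\pi$. Its winding number is non-negative at every point off the curve, since for an immersed boundary this number counts preimages.

**Lemma 2.4.** *Let $\gamma\in\mathcal C$. Any approximating sequence has a subsequence with the following properties.*

- *(a) Every loop $\gamma|_{[s,t]}$ is a drop. If it is $C^2$, then $k(s)+k(t)\le0$.*
- *(b) Distinct necks are disjoint and do not interlace. Deleting two loops with disjoint interiors leaves a closed curve with $\mathsf A\ge0$.*
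- *(c) Every loop contains a loop whose interior meets no neck.*
- *(d) Let $S$ be a compact set of parameters meeting no neck. If $\eta\in W^{2,2}$ is supported in $S$ and is small in $C^1$, then $\gamma+\eta\in\mathcal C$. If there is a neck, then $\gamma+\eta$ is pinched.*

*Moreover, the pinched curves form a $C^1$-closed subset of $\mathcal C$.*

*Proof.* Fix a smooth unit field $n$ along $\gamma$ with $n\cdot N>1/2$. Attach to $\Omega_j$ the abstract collar immersed by $(s,\sigma)\mapsto\gamma_j(s)-\sigma n(s)$, $0\le\sigma<\sigma_0$. Here $\sigma_0$ is small and independent of large $j$. The result is an open flat disc $\Omega_j^+$, locally isometric to $\mathbf C$.

Paths crossing the collar have length bounded below. By lifting segments, we find $\varepsilon>0$ such that every point of $\Omega_j$ is the centre of a Euclidean ball of radius $\varepsilon$ embedded in $\Omega_j^+$. We take $\varepsilon$ so small that subarcs of $\gamma_j$ of length $4\varepsilon$ are nearly straight. The distances in $\Omega_j^+$ between $\Gamma_j(s)$ and $\Gamma_j(t)$ are equi-Lipschitz in $(s,t)$. Along a subsequence they converge uniformly to a pseudometric $\operatorname{dist}(s,t)$.

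Suppose that $\operatorname{dist}(s,t)=0$ with $s\ne t$. In one of the above balls, the arcs of $\Gamma_j$ through $s$ and $t$ are disjoint, nearly straight, and at distance $o(1)$. They therefore become tangent in the limit. Each arc has a strip of the collar, of fixed width, on its right. Hence each lies to the left of the other, and their directions are opposite. No third arc can approach the same point, since the middle one of three would have another arc immediately on its right.

The short perpendicular segment between the two arcs therefore lies in $\Omega_j$ and cuts it into two discs. So the necks are exactly the non-trivial zeros of $\operatorname{dist}$, and each parameter belongs to at most one neck. Gauss–Bonnet on the two discs shows that both loops have total curvature $\pi$. The ordering of the two arcs as graphs over their common tangent gives $k(s)+k(t)\le0$. This proves (a).

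The cuts of interlacing necks would intersect, giving four parameters at distance zero. The area in (b) is a limit of areas of subdiscs of $\Omega_j$. This proves (b).

The set of necks is closed, and the lengths of loops are bounded below. A shortest loop within a given one satisfies (c), by (b).

For (d), compactness gives a positive lower bound for $\operatorname{dist}(s,t)$ when $s\in S$ and $|s-t|\ge\varepsilon$. Move $\Gamma_j(s)$ in $\Omega_j^+$ along the lift of the segment with displacement $\eta(s)$. For small $\eta$ this is an isotopy of Jordan curves. Indeed, nearby parameters have distinct images in $\mathbf C$, and distant parameters remain separated. Thus $\gamma_j+\eta$ is an immersed boundary. The isotopy stays away from the cut at any given neck, so that neck persists.

The last assertion follows by a diagonal argument. The ends of a neck cannot merge in the limit, because each loop has total curvature $\pi$. ∎

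## 3. Free boundary problem without contact

An arc between consecutive vertices meets two support lines at right angles. If $\Theta=\pi/2$, these lines are perpendicular, and reflection in them produces a closed curve.

**Lemma 3.1.** *For each $\delta\in(0,1]$ there is a unique $e=e(\delta)>0$ with $\Theta(\delta,e)=\pi/2$, and it depends smoothly on $\delta$. Let $O_\delta$ be the resulting closed curve.*

- *(a) As $\delta\to0$, the curve $O_\delta$ tends to the unit circle and $\lambda\to-5$.*
- *(b) The number $e_1:=e(1)$ lies in $(1/2,1)$.*
- *(c) If $\lambda\ge0$ for $O_\delta$, then $\alpha\le-\sqrt\lambda$, with equality only for $\delta=1$.*
- *(d) The curve $O_\delta$ is a Jordan curve for $\delta<1$. The curve $O_1$ consists of two drops meeting only at their cusps.*

*Proof.* We have $G>0$ for $0\le e<2/\delta$. As $e\to2/\delta$, the function $G$ develops a double zero at $x=-\delta/2$, where $k=-1$. Hence $\Theta\to-\infty$, and the first assertion follows from Lemma 2.1.

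(a) For fixed $e>0$ we have $\Theta(\delta,e)\to0$ as $\delta\to0$. Thus $e(\delta)\to0$ and $k\to1$ uniformly. The equation $\Theta=\pi/2$ then gives $e/\delta\to3/2$, so $\lambda\to-5$.

(b) For $\delta=1$, rescale so that $a=1$ and write $\xi=\rho$. Then $h$ becomes
$$h_e(\xi):=\xi\big(1-2e(1-\xi)\big),\qquad\xi-h_e^2=\xi(1-\xi)g_e,\qquad g_e:=1+4e(1-e)\xi+4e^2\xi^2.\tag{3.1}$$
By (2.4),
$$\Theta(1,e)-\frac\pi2=\frac12\int_0^1\frac{h_e\,d\xi}{\xi\sqrt{\xi-h_e^2}}=\frac12\int_0^1\frac{\big(1-2e(1-\xi)\big)\,d\xi}{\sqrt{\xi(1-\xi)g_e}}.\tag{3.2}$$
This is positive for $e=1/2$. It is negative for $e=1$, because $g_1$ is increasing.

(c) Suppose that $\lambda\ge0$ and $\alpha=1-2e\ge0$. Then (2.3) gives $G\le(1+e)^2+\frac12+e^2\le3$. Hence $\Theta\ge\pi/\sqrt3>\pi/2$, a contradiction. So $\alpha<0$, and the claim follows from $\alpha^2-\lambda=p(1-\delta)$.

(d) Along a quarter of the curve $r$ is strictly monotone. It suffices to show that $0<\varphi<\pi/2$ in the interior of this quarter, where $\varphi=0$ at the outer vertex. If $\lambda<0$, then $h>0$ and $\varphi$ is increasing. If $\lambda\ge0$, the claim follows from (c), (L) and (B), because $\Theta_+-\pi/2=\Theta_-\ge0$. ∎

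Let $\nu_1>0$ be the isoperimetric ratio of $O_1$. We define $\Lambda_1$ as its value of $\lambda/p^{2/3}$. By (2.3) and Lemma 3.1 (b),
$$\Lambda_1^3=\frac{(2e_1-1)^6}{16e_1^2}<\frac1{16},\qquad\text{so}\quad0<\Lambda_1<\frac25.\tag{3.3}$$

**Lemma 3.2.** *The ratio of $O_\delta$ decreases strictly from $1$ to $\nu_1$ as $\delta$ runs over $(0,1]$.*

*Proof.* Rescale the family to have constant length, and denote $d/d\delta$ by a dot. By Lemma 3.1 (a), it suffices to exclude $\dot{\mathsf A}=0$. Suppose this holds at some $\delta<1$. Then $\dot{\mathsf B}=0$ by criticality. Put $\mu=p\mathsf A/\mathsf L>0$ and $q=C+\lambda^2/4$. We derive three relations.

First, (2.2) gives
$$\dot p=-p\dot\lambda/(2\mu).$$

Second, let $W=\int k'^2ds=4\int_\alpha^\beta\sqrt P\,dk$. Differentiation gives $2\dot W=\frac12\mathsf B\dot\lambda+2\pi\dot p+\mathsf L\dot C$. On the other hand, combining $W=-\int kk''\,ds$ with $W=\int P(k)\,ds$ gives
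$$3W=\tfrac12\lambda\mathsf B+3\pi p+2C\mathsf L.$$
Comparing the two, we get $\mathsf L\dot C=\mathsf B\dot\lambda/2$. By (2.2) this means
$$\dot q=(\lambda+\mu)\dot\lambda.$$

Third, let $M=\int\rho h\,ds$, which is four times the integral of $\rho$ over the enclosed domain. Using (2.1) and $\int kh\,ds=\mathsf L$, we find
$$M=4\big(\mathsf L/p+2q\mathsf A/p^2\big).$$
If $f$ is the outward normal velocity of the family, then
$$\dot M=4\int\rho f\,ds=\frac{16}p\big(\dot{\mathsf L}-k_0\dot{\mathsf A}\big)=0.$$

Substituting the first two relations into $\dot M=0$, we obtain $\dot\lambda Y=0$, where
$$Y=\mu^3+\lambda\mu^2+q\mu+\frac{p^2}4=\mu\Big[k'^2+\Big(\frac{k^2-\lambda}2-\mu\Big)^2\Big]+\Big(\mu k-\frac p2\Big)^2.$$
Since $k$ is non-constant, $Y>0$. Hence $\dot\lambda=\dot p=\dot C=0$. The simple roots $\alpha,\beta$ of $P$ are then stationary, and so are $a$ and $b$. This contradicts $\delta=(a-b)/(a+b)$. ∎

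The cubic $Y$ is the spectral polynomial of (1.1), viewed as a travelling wave equation for the modified KdV equation. Modulation theory for that equation suggested the above computation.

**Theorem 3.3.** *Let $\gamma$ minimise $\mathsf B$ in $\mathcal C$ with given length and area, where $\nu<1$. If $\gamma$ is not pinched, then it is similar to $O_\delta$ for some $\delta\in(0,1]$.*

*Proof.* By Lemma 2.4 (d), all small perturbations of $\gamma$ belong to $\mathcal C$. The curvature is non-constant, so the two constraints are independent. Hence $\gamma$ solves (1.1), and the second variation of $\mathsf E^{\lambda,p}$ is non-negative on all $f$ with $\int f=\int kf=0$. The only closed elastica with total curvature $2\pi$ is the circle [8], so $p\ne0$.

*Ruling out $h=-a$ at the outer vertices.* In this case every strand near the circle $r=a$ runs clockwise. The winding number is then negative just inside an outer vertex, which is impossible. So (2.3) applies.

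*Ruling out $p<0$.* If $k$ has $n$ periods, then $\Theta=\pi/n\le\pi$. Since $e\ne0$, Lemma 2.1 gives $e>0$ and $\Theta<\pi$. Thus $p>0$ and $n\ge2$.

*Ruling out $n\ge3$.* This contradicts Lemma 2.2.

*Ruling out $\delta>1$.* We now have $\Theta=\pi/2$. If $\delta>1$, then (2.4) equals $-\pi/2$. The winding number about the origin is then $-1$, which is impossible.

Therefore $\delta\le1$ and $e=e(\delta)$. ∎

## 4. Free boundary problem with contact

In this section we prove Theorem 1.2. By scaling we take $p=1$ and $0\le\lambda\le\Lambda_1$.

By (3.3), $P'$ has only one real zero. Hence all non-constant solutions of (1.1) are periodic, and each $\alpha\le-\sqrt\lambda$ is the minimum of exactly one of them, up to translation. Its maximum $\beta$ increases with $|\alpha|$. Also $\beta>|\alpha|$, since $P(k)-P(-k)=2k$. Thus $h>0$ at the outer vertices, and the description by lobes and bends applies.

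**Lemma 4.1.** *For these solutions the following hold.*

- *(a) $\Theta_+\ge\pi/2$, with equality if and only if $\alpha=-\sqrt\lambda$ and $\lambda=\Lambda_1$.*
- *(b) $\Theta_-$ is strictly increasing in $|\alpha|$. The angle $\Theta$ is strictly decreasing in $|\alpha|$ for $|\alpha|\le3$, and $\Theta<\pi/2$ for $|\alpha|\ge3$.*
- *(c) The equation*
$$\Theta-\Theta_-=\pi/2\tag{4.1}$$
*has exactly one solution $\alpha\le-\sqrt\lambda$. It depends continuously on $\lambda$.*

*Proof.* (a) Rescale so that $a=1$, and write $\rho=\xi+d^2(1-\xi)$ along a lobe. Then $h$ is quadratic in $\xi$, with values $0$ and $1$ at $\xi=0$ and $\xi=1$. So $h=h_{\tilde e}(\xi)$ for some $\tilde e$, in the notation (3.1). Since $k\le0$ at $\xi=0$, we have $\tilde e\ge1/2$.

As a polynomial in $\rho$, the function $h$ has leading coefficient $p/16$ and minimum $-\lambda/p$. This gives
$$\frac{\lambda^3}{p^2}=\frac{(2\tilde e-1)^6}{16\tilde e^2(1-d^2)^2}.$$
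The left side is scale invariant, so (3.3) yields $\tilde e\le e_1$. The integrand in (2.4) is increasing in $h$, and $h_{\tilde e}\ge h_{e_1}$. Therefore
$$\Theta_+-\frac\pi2\ge\frac{1-d^2}2\int_0^1\frac{h_{e_1}\,d\xi}{\rho\sqrt{\rho-h_{e_1}^2}}=\frac{1-d^2}2\int_0^1\frac{h_{e_1}}{\xi\sqrt{\xi-h_{e_1}^2}}\,w\,d\xi,$$
where
$$w=\Big(1+d^2\frac{1-\xi}\xi\Big)^{-1}\Big(1+\frac{d^2}{\xi g_{e_1}}\Big)^{-1/2}.$$
The factor in front of $w$ has integral zero by (3.2). It changes sign once, from negative to positive. If $d>0$, then $w$ is strictly increasing because $e_1<1$, and the integral is positive. If $d=0$, the integral vanishes, and the inequality is strict unless $\tilde e=e_1$. This proves (a).

(b) Put $v=\alpha^2-\lambda$ and substitute $k^2-\lambda=vt$. Then
$$\Theta_-=\int_0^1\Big[(1-t)\Big(1+t+\frac4{v\big(|\alpha|+\sqrt{\lambda+vt}\big)}\Big)\Big]^{-1/2}dt,$$
which is strictly increasing in $|\alpha|$.

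Next, split $\Theta$ at $k=0$ and substitute $k=\kappa x$, where $\kappa\in\{\alpha,\beta\}$. We obtain $\Theta=U(\beta)-U(\alpha)$, with $U(0)=0$ and
$$U(\kappa)=\int_0^1\frac{2x\,dx}{\sqrt{(1-x^2)Q_\kappa}},\qquad Q_\kappa=1+x^2-\frac{2\lambda}{\kappa^2}-\frac4{(1+x)\kappa^3}.$$
The function $Q_\beta$ is increasing in $\beta$. The function $Q_\alpha$ is decreasing in $|\alpha|$ as long as $2\lambda|\alpha|<3$, which holds for $|\alpha|\le3$. This gives the monotonicity of $\Theta$.

If $|\alpha|\ge3$, then $Q_\beta\ge(1+x^2)/2$ and $Q_\alpha\le2(1+x^2)$. Since $\int_0^12x(1-x^4)^{-1/2}dx=\pi/2$, we get $\Theta\le\frac\pi2(\sqrt2-1/\sqrt2)<\pi/2$.

(c) At $\alpha=-\sqrt\lambda$, the left side of (4.1) equals $\Theta_+\ge\pi/2$. Existence and uniqueness now follow from (b). Continuity follows from uniqueness and the bound $|\alpha|<3$. ∎

For the solution of (4.1) with $\lambda=\Lambda$, let $D_\Lambda$ be the arc formed by one lobe and its two adjacent bends. Its total curvature is $2\Theta_+-4\Theta_-=\pi$.

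Place its outer vertex on the positive horizontal axis, and follow the upper half. By (L), the half lobe lies in the first quadrant, outside the disc of radius $d$. If $d>0$, then by (B) the bend continues inside this disc with increasing polar angle. It ends at
$$\varphi=\Theta_+-\pi/2+2(\pi/2-\Theta_-)=\pi.$$
If $d=0$, the half lobe ends at the origin. In both cases the upper half is a simple arc which ends at $(-d,0)$ with horizontal tangent. Its interior lies in the open quadrant above and to the right of that point.

Thus $D_\Lambda$ is an embedded drop. Let $\Delta_\Lambda$ be the closed curve obtained by reflecting it in the vertical line through its cusp. Note that $\Delta_{\Lambda_1}$ is similar to $O_1$.

We may also insert a doubly covered segment between the two drops. All these curves belong to $\mathcal S$ and are pinched. To see this, move the upper and lower halves apart and fill the two gaps at the tips with vertical segments. This produces Jordan curves with the same bending energy.

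*Proof of Theorem 1.2.* Let $\gamma$ minimise $\mathsf E^{\lambda,1}$ among pinched curves. Fix an approximating sequence with a neck. By Lemma 2.4 (c), there are two loops with disjoint interiors which contain no points of necks in their interiors. We show that each is congruent to $D_\lambda$.

Let $\gamma|_{[s,t]}$ be one of them. By Lemma 2.4 (d), it is a local minimiser under perturbations compactly supported in $(s,t)$. Hence it solves (1.1) and has non-negative second variation. Its curvature is non-constant, since it is a drop.

*The boundary condition.* We have $\gamma(s)=\gamma(t)$ and $T(s)=-T(t)$. By (2.1) this implies
$$k(s)=k(t),\qquad h(s)=-h(t),\qquad k'(s)=-k'(t).$$
Since $h=k^2-\lambda$, we get $h=0$ at both ends. Lemma 2.4 (a) then gives $k=-\sqrt\lambda$ there. So $\alpha\le-\sqrt\lambda$, and the loop consists of complete lobes and bends. Let $m$ be the number of lobes.

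*The case $\alpha=-\sqrt\lambda$.* Here $2m\Theta_+=\pi$. Lemma 4.1 (a) gives $m=1$ and $\lambda=\Lambda_1$, so the loop is $D_{\Lambda_1}$. From now on suppose that $\alpha<-\sqrt\lambda$.

*Ruling out $k'(s)>0$.* In this case the loop begins and ends with a lobe, so
$$m\Theta_+-(m-1)\Theta_-=\pi/2.$$
This is impossible, because $\Theta_+>\pi/2>\Theta_-$.

*The case $k'(s)<0$.* Now the loop begins and ends with a bend, so
$$m\Theta=\pi/2+\Theta_-\in(0,\pi).$$
If $m\ge2$, then $0<\Theta<\pi/2$ and there are at least five interior vertices. This contradicts Lemma 2.2. Hence $m=1$, equation (4.1) holds, and the loop is $D_\lambda$.

By Lemma 2.4 (b), the remainder of $\gamma$ has non-negative area. Comparison with $\Delta_\lambda$ shows that its contribution to $\mathsf E^{\lambda,1}$ is zero. If $\lambda>0$, the remainder has length zero. If $\lambda=0$, it has zero curvature, so it is a doubly covered segment. Since $\gamma$ is $C^1$, it has the stated form.

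It remains to prove that minimisers exist. For $\lambda>0$, a minimising sequence has bounded $\mathsf B$ and $\mathsf L$, because $\mathsf A\ge0$. Also $\mathsf L\ge4\pi^2/\mathsf B$. The direct method and the closedness in Lemma 2.4 therefore give a minimiser. Consequently
$$\mathsf E^{\lambda,1}[\gamma]\ge\mathsf E^{\lambda,1}[\Delta_\lambda]$$
for every pinched $\gamma$. Letting $\lambda\to0$ proves this inequality for $\lambda=0$ as well. In that case, inserting a segment does not change the energy. ∎

Let $\nu_2>0$ be the isoperimetric ratio of $\Delta_0$.

**Corollary 4.2.** *The ratio of $\Delta_\Lambda$ increases continuously and strictly from $\nu_2$ to $\nu_1$ as $\Lambda$ runs over $[0,\Lambda_1]$.*

*Proof.* Continuity follows from Lemma 4.1 (c). Let $\Lambda<\Lambda'$. Suppose that the two ratios agree, or that $\Lambda=0$ and the ratio of $\Delta_0$ is the larger one. After rescaling, and inserting a segment in the latter case, the two curves have equal length and area.

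Each minimises its own penalised energy among pinched curves, so their bending energies agree. Each therefore minimises both penalised energies. One drop then solves (1.1) for two different pairs $(\lambda,p)$. This is impossible, since its curvature is non-constant. Hence the ratio is injective and takes its least value at $\Lambda=0$. ∎

## 5. Ring problem

To complete the proof we must compare the two families.

**Lemma 5.1.** *If $\delta<1$, then $O_\delta$ has strictly smaller bending energy than every pinched curve with the same length and area.*

*Proof.* We first claim that the multipliers of $O_\delta$ satisfy $\lambda/p^{2/3}<\Lambda_1$. This holds for small $\delta$ by Lemma 3.1 (a). Suppose that equality held for some $\delta<1$, and rescale so that $p=1$. Then $\alpha<-\sqrt\lambda$ by Lemma 3.1 (c). Lemma 4.1 (a) and (b) now give $\Theta<\pi/2$, a contradiction. The claim follows by continuity.

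Rescale each $O_\delta$, $0<\delta\le1$, by the unique factor for which $\mathsf B=\Lambda_1\mathsf L+2\mathsf A$. For $\delta=1$ this gives $\Delta_{\Lambda_1}$. By (2.2), the multipliers of the rescaled curves satisfy
$$(\Lambda_1-\lambda)\mathsf L+2(1-p)\mathsf A=0.$$
If $\lambda\ge\Lambda_1$, then $p\le1$, which contradicts the claim for $\delta<1$. Thus $\lambda<\Lambda_1$.

By criticality, $\dot{\mathsf B}=-\lambda\dot{\mathsf L}-p\dot{\mathsf A}$ along the family. Therefore
$$\frac d{d\delta}\mathsf E^{\Lambda_1,1}=(\Lambda_1-\lambda)\dot{\mathsf L}+(1-p)\dot{\mathsf A}=-(\Lambda_1-\lambda)\frac{\mathsf L\dot\nu}{2\nu}>0,$$
where we used $\dot\nu<0$ from the proof of Lemma 3.2. So for $\delta<1$ the rescaled curve has smaller $\mathsf E^{\Lambda_1,1}$ than $\Delta_{\Lambda_1}$. By Theorem 1.2, its energy is smaller than that of every pinched curve. The lemma follows. ∎

*Proof of Theorem 1.1.* For $\nu=1$ the only competitor is the circle. Let $\nu<1$. The direct method gives a minimiser in $\mathcal C$ with the prescribed length and area. Let $\gamma$ be any such minimiser.

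Suppose that $\nu>\nu_1$. By Lemma 3.2, exactly one $O_\delta$ has ratio $\nu$, and $\delta<1$. Lemma 5.1 shows that $\gamma$ is not pinched. By Theorem 3.3, it is similar to $O_\delta$.

Suppose that $\nu\le\nu_1$. If $\gamma$ were not pinched, Theorem 3.3 and Lemma 3.2 would make it similar to $O_1$, which is pinched. So $\gamma$ is pinched. By Corollary 4.2, there is exactly one curve $\Delta$ in the list of Theorem 1.2 with the same length and area as $\gamma$. It is a rescaling of some $\Delta_\Lambda$ if $\nu\ge\nu_2$. It is a rescaling of $\Delta_0$ with a segment inserted if $\nu<\nu_2$.

Since $\mathsf B[\gamma]\le\mathsf B[\Delta]$, the curve $\gamma$ also minimises the corresponding $\mathsf E^{\lambda,p}$ among pinched curves. Theorem 1.2 shows that $\gamma$ is congruent to $\Delta$.

In all cases the minimiser belongs to $\mathcal S$, and so it is also the unique minimiser in $\mathcal S$. The stated properties follow from the constructions in Sections 3 and 4.

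Finally, for $\nu\le\nu_1$, open the contact set as described in Section 4. The resulting small errors in length and area can be corrected by a small variation near one tip. This follows from the implicit function theorem, since $1$ and $k$ are linearly independent there. We obtain admissible Jordan curves whose energies converge to the minimum. By uniqueness, no Jordan curve attains it. ∎

*Proof of Corollary 1.3.* For a smooth bounded planar domain, the Dirichlet heat trace has the expansion
$$\frac{\mathsf A}{4\pi t}-\frac{\mathsf L}{8\sqrt{\pi t}}+\frac\chi6+\frac{\sqrt t}{256\sqrt\pi}\,\mathsf B+O(t)\qquad(t\to0),$$
where $\chi$ is the Euler characteristic [14]. A connected domain isospectral to the interior of $O_\delta$ is therefore simply connected. Its boundary has the same values of $\mathsf L$, $\mathsf A$ and $\mathsf B$, so it is congruent to $O_\delta$ by Theorem 1.1. For $\delta$ close to $1$, the least curvature $1-2e(\delta)$ is negative by Lemma 3.1 (b). ∎
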